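\documentclass[reprint,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dif}{{\rm d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{\mathcal{D}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Thermodynamic Lema\^itre-Tolman metrics: all the ideal gas models and all the models with homogeneous temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the ideal gas sonic condition for the Lema\^itre-Tolman metrics with non-constant pressure, for any curvature function and any cosmological constant. Every non-barotropic solution is either a similarity model with $\Lambda=0$ and $p=p_0/t^2$, or belongs to one explicit spatially flat family with $\Lambda>0$. None of them is a Synge gas, but some curved models with a regular center agree with it to first order at high temperature. We also determine all the solutions that admit a homogeneous temperature.
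\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

The Lema\^itre-Tolman (LT) metrics \cite{Lemaitre,Tolman} are best known as dust models of collapse and of cosmic structure. They also solve the Einstein equations for a perfect fluid whose pressure is an arbitrary function of time \cite{PK,kramer,Szafron}. With their plane and hyperbolic counterparts they make up the \emph{geodesic R-models}. A prescribed pressure $p(t)$ says little about the nature of the source, and one would like to know which of these solutions describe a realistic fluid.

Coll, Ferrando and S\'aez expressed local thermal equilibrium and the compressibility conditions in hydrodynamic terms \cite{CFS-LTE,CFS-CC}. In particular, they characterized the evolutions of a generic ideal gas by the \emph{ideal sonic condition}, which says that the speed of sound depends only on $p/\rho$. This condition has been solved for the T-models \cite{FM-T} and for the singular and regular Szekeres-Szafron models of class II \cite{CFS-PSS,CFS-RSS}.

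Less is known about the R-models. Mengual and Ferrando \cite{MF} considered the spatially flat LT metrics with $\Lambda=0$. They turned the ideal sonic condition into a fourth-order equation with eight separated terms and found two families of solutions, the ideal Szafron models and a logarithmic limit of them. They also gave a sufficient condition for the temperature to be homogeneous. The general solution of both problems was left open, and both are still listed as open in Mengual's thesis \cite{thesis}. The curved case was not treated, because there the field equation has no known explicit general solution.

Here we solve both problems locally for all the geodesic R-models with non-constant pressure, flat or curved, with any $\Lambda$. A thermodynamic Szekeres-Szafron solution of class I necessarily has a three-dimensional isometry group with two-dimensional orbits \cite{KQS}, so the results cover that class as well.

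Sections \ref{sec-metric} and \ref{sec-termo} collect the field equations and the thermodynamic conditions. Section \ref{sec-ideal} contains the classification of the ideal models (Theorem \ref{th-ideal}). The flat case is elementary. In the curved case we deform a given model into a complex one that has a singularity, and we read the constraints from the expansion at that singularity. The use of singularities in complex time goes back to Kovalevskaya and Painlev\'e.

In Sec.~\ref{sec-sim} we study the similarity models. We complete the flat list of \cite{MF}, construct curved models with a regular center that meet the conditions for physical reality near it, and exclude the Synge gas. Section \ref{sec-Lambda} deals with the only family with $\Lambda\neq0$. The models with homogeneous temperature are classified in Sec.~\ref{sec-T} (Theorem \ref{th-T}), and Sec.~\ref{sec-open} lists some open topics.

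\section{Metric and field equations}
\label{sec-metric}

In comoving coordinates, with fluid velocity $u=\partial_t$, a geodesic R-model has the line element \cite{PK,kramer}
\be \label{metric}
ds^2=-dt^2+\frac{Y'^2}{k-K(r)}\,dr^2+Y^2 d\Omega_k^2 ,
\ee
where $d\Omega^2_k$ has constant curvature $k=0,\pm1$. A dot stands for $\partial_t$ and a prime for $\partial_r$. Other derivatives are written as subscripts. We assume that $Y(t,r)$ is $C^\infty$, with $Y>0$, $Y'\neq0$ and $K<k$. For $k=1$ the usual energy function is $E=-K/2$. All our classification statements are local.

With $\bar p\equiv p(t)-\Lambda$, the equations $G+\Lambda g=T$ are
\begin{gather}
2Y\ddot Y+\dot Y^2+K+\bar p\,Y^2=0, \label{field}\\
(\rho+\Lambda)Y^2Y'=m',\qquad m\equiv Y(\dot Y^2+K). \label{rho}
\end{gather}

\subsection{Evolution and constraint equations}

The expansion is $\theta=\partial_t\ln|U'|$, where $U\equiv Y^3$. Let
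\be
H\equiv\dot Y/Y,\qquad \mu\equiv m/Y^3,\qquad \Sigma\equiv\theta-3H .
\ee
The shear vanishes exactly where $\Sigma=0$. From (\ref{field}) and (\ref{rho}) we obtain the evolution equations
\begin{subequations}\label{evol}
\begin{align}
\dot H&=-H^2-\tfrac12(\mu+\bar p), \label{evol-H}\\
\dot\mu&=-H(3\mu+\bar p),\\
\dot\theta&=-\tfrac13\theta^2-\tfrac23\Sigma^2-\tfrac12(\rho+3p)+\Lambda, \label{Ray}\\
\dot\rho&=-(\rho+p)\theta , \label{energy}
\end{align}
\end{subequations}
and the constraints
\be \label{constr}
H'=\Sigma\,\frac{Y'}{Y},\qquad \mu'=(\rho+\Lambda-3\mu)\frac{Y'}{Y}.
\ee
These identities also hold for holomorphic solutions of (\ref{field}).

We assume $\dot p\neq0$ and $\rho+p\neq0$ throughout. If $\rho'=0$ on an open set, then (\ref{energy}) and (\ref{Ray}) make $\theta$ and $\Sigma$ homogeneous there. Hence $H'=0$ and $\Sigma=0$, and the metric is a Friedmann-Lema\^itre-Robertson-Walker (FLRW) one.

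We call a model \emph{non-barotropic} if $\rho'\neq0$. Then $\mu'$ cannot vanish on an open set, since (\ref{constr}) would give $\rho+\Lambda=3\mu$ there. Neither can $\Sigma$, since $H'=0$ implies $\mu'=0$ by (\ref{evol-H}). Thus:

\begin{lemma}\label{lem-dense}
In a non-barotropic model $\Sigma\,\mu'\neq0$ on an open dense set.
\end{lemma}

\subsection{The spatially flat solutions}

If $K=0$, then $k=1$ and $Z\equiv Y^{3/2}$ obeys a linear equation \cite{BSP}:
\be \label{Z}
\ddot Z+\tfrac34\bar p\,Z=0,\qquad Z=a(r)f(t)+b(r)g(t),
\ee
where $f$ and $g$ are independent solutions. In this case $\rho+\Lambda=\frac43\dot Z\dot Z'/(ZZ')$ and $U'=2ZZ'$, so that
\be \label{flat-Ray}
\ddot U'/U'=\dot\theta+\theta^2=\tfrac32(\rho-p)+3\Lambda .
\ee

\section{Thermodynamics of the solutions}
\label{sec-termo}

\subsection{Thermodynamic schemes and conditions for physical reality}

A \emph{thermodynamic scheme} consists of a matter density $n$, a specific entropy $S$ and a temperature $\Theta$ such that
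\be \label{Gibbs}
\dot n+n\theta=0,\quad \Theta\,\dif S=\dif h-\frac{\dif p}{n},\quad h\equiv\frac{\rho+p}{n}.
\ee
The square of the speed of sound is the indicatrix $\chi=\dot p/\dot\rho$. A scheme with the equation of state of a generic ideal gas, $p=\tilde k n\Theta$, exists if and only if \cite{CFS-LTE}
\be
{\rm S^G}:\qquad \chi=\chi(\pi)\neq\pi,\qquad \pi\equiv p/\rho .
\ee
By an \emph{ideal model} we mean a geodesic R-model with $p>0$, $\rho>0$ and $\dot p\,\dot\rho\neq0$ that fulfills ${\rm S^G}$. This leaves out the solutions with constant pressure, which are the LT dust metrics and have $\chi=0$.

For an ideal gas the energy, positivity and compressibility conditions are \cite{CFS-CC,MF}
\begin{align*}
{\rm E^G}:&\quad 0<\pi<1,\\
{\rm P}:&\quad \Theta>0,\quad \rho>n>0,\\
{\rm H_1^G}:&\quad 0<\chi<1,\\
&\quad \zeta\equiv(1+\pi)(\chi-\pi)\chi_\pi+2\chi(1-\chi)>0,\\
{\rm H_2}:&\quad \chi>\pi/(2\pi+1).
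\end{align*}

\subsection{A first-order form of the ideal sonic condition}

Take $\tau\equiv\ln p$ as the time and set $W\equiv\rho/p$. Then $\partial_\tau W=1/\chi-W$. Under ${\rm S^G}$ this is an autonomous equation with non-vanishing right-hand side, so $W$ is a function of $\tau+s(r)$ for some $s(r)$. In a non-barotropic model $s'\neq0$, and $s$ can be used as the radial coordinate. Together with (\ref{energy}) this gives
\be \label{normal}
\rho=p\,W(x),\qquad \theta=\dot\tau\,L(x),\qquad x\equiv\tau+s,
\ee
where $L\neq0$ and
\be \label{Wx}
W_x=-W-L(W+1)\neq0 .
\ee
Conversely, if $\rho/p$ is a function of $x$ with non-zero derivative, then ${\rm S^G}$ holds. The ideal gas scheme is
\be \label{scheme}
S=\tilde k s,\qquad (\ln\Theta)_x=L+1,\qquad n=p/(\tilde k\Theta),
\ee
as one checks from (\ref{Gibbs}) and (\ref{Wx}). We will use the notation
\be
\D\equiv\partial_\tau-\partial_s,\qquad A(\tau)\equiv\dot\tau^2/p .
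\ee
The operator $\D$ annihilates exactly the functions of $x$. In particular, a non-barotropic ideal model satisfies
\be \label{key}
\D\,\partial_\tau\ln U_s=0 .
\ee

\section{Ideal models}
\label{sec-ideal}

Throughout this section we consider a non-barotropic ideal model.

\subsection{Study of the ideal sonic condition: the flat case}

Let $K=0$. We insert (\ref{normal}) in (\ref{flat-Ray}) and use $\ddot\tau=p(A+A_\tau)/2$:
\be \label{F}
A\,J+A_\tau L=3(W-1)+6\Lambda e^{-\tau},
\ee
where $J\equiv2L_x+2L^2+L$. The variables $\tau$ and $x$ are independent, and we may regard $J$ and $L$ as functions of $W$. Differentiation gives
\be \label{FW}
A\,J_W+A_\tau L_W=3 .
\ee
If $L_W$ is not constant, we subtract (\ref{FW}) at two suitable values of $W$ and find that $A_\tau/A$ is constant. Then (\ref{FW}) makes $A$ constant, and (\ref{F}) gives $\Lambda=0$.

Otherwise $L=L_0+L_1W$ with constant coefficients. Put $c_0\equiv2(L_0-L_1)$. By (\ref{Wx}), $J=(c_0+1)L_0+(c_0-1)L_1W$, and (\ref{F}) splits into
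\begin{subequations}
\begin{align}
L_1[(c_0-1)A+A_\tau]&=3, \label{split}\\
L_0[(c_0+1)A+A_\tau]&=6\Lambda e^{-\tau}-3 .
\end{align}
\end{subequations}
Hence $L_0L_1\neq0$ and $2A=(6\Lambda e^{-\tau}-3)/L_0-3/L_1$. If $\Lambda=0$, then $A$ is again constant. If $\Lambda\neq0$, substitution in (\ref{split}) gives $c_0=2$ and $L_1=-3L_0$, that is, $L_0=1/4$ and $L_1=-3/4$. We have shown:

\begin{proposition}\label{prop-flat}
Let $K=0$. If $\Lambda=0$, then $A$ is constant. If $\Lambda\neq0$, then
\be \label{exc}
\dot\tau^2=12\Lambda-4p,\quad L=\tfrac14(1-3W),\quad L_x+L^2=\tfrac14 .
\ee
\end{proposition}

\subsection{Study of the ideal sonic condition: the curved case}

Fix a point $(t_0,s_0)$ at which $K$, $\Sigma$ and $\mu_s$ are all non-zero. We will show in four steps that $\Lambda=0$ and that $A$ is constant near $t_0$.

\subsubsection{The pressure is analytic}

Write $\nu(\tau)\equiv\dot\tau$. Equation (\ref{Ray}) becomes
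\begin{multline} \label{Ray2}
\nu\nu_\tau L+\nu^2L_x=-\tfrac13\nu^2L^2-\tfrac23(\nu L-3H)^2\\
-\tfrac12e^\tau(W+3)+\Lambda .
\end{multline}
Consider a line $x={\rm const}$ near the chosen point. On it $L$, $W$ and their derivatives are constants. Since $\nu L\neq0$, Eq.~(\ref{Ray2}) gives $\nu_\tau$ as an analytic function of $(\tau,\nu,H)$. The $s$-derivative of (\ref{Ray2}) is linear in $H_s$, with coefficient $4\Sigma\neq0$, so $H_s$ is also an analytic function of $(\tau,\nu,H)$. By (\ref{constr}),
\be \label{pursuit}
\Sigma\,\mu_s=(\rho+\Lambda-3\mu)H_s .
\ee
The derivative along the line is $\D=\nu^{-1}\partial_t-\partial_s$. Using (\ref{evol}) we see that $(\nu,H,\mu)$ obeys an analytic system of ordinary differential equations along it. Thus $\nu(\tau)$ is analytic, and so is $p(t)$.

We fix a complex disc $\Delta$ centered at $t_0$ such that $\tau(t)$ is holomorphic and injective on a neighborhood of its closure. Both $p(t)$ and $\Delta$ stay fixed in what follows.

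\subsubsection{Complex models with large mean density}

Let $\bm v=(H,\mu,\theta,\rho)\in\mathbb C^4$. The system (\ref{evol}) is polynomial in $\bm v$. Therefore there are polynomials $\mathcal L_i(\bm v)$, $i\geq0$, and $\mathcal R(\bm v)$ such that every solution of (\ref{evol}) satisfies
\be
\partial_\tau^{\,i}(\theta/\dot\tau)=\mathcal L_i(\bm v),\qquad p\,\partial_\tau(\rho/p)=\mathcal R(\bm v)
\ee
at $t=t_0$. Let $\bm v(s)$ be the data of our model at $t_0$. By (\ref{normal}) they satisfy
\be \label{tower}
\rho_s=\mathcal R,\qquad \partial_s\mathcal L_i=\mathcal L_{i+1}\quad(i\geq0).
\ee
Here $\mathcal L_0=\theta/\dot\tau$, while $\mathcal L_1$ does not involve $\mu$ and has $\partial\mathcal L_1/\partial H=4\Sigma/\dot\tau^2$. So the first equation in (\ref{tower}), those with $i=0,1$, and (\ref{pursuit}) can be solved successively for $\rho_s$, $\theta_s$, $H_s$ and $\mu_s$. The result is an autonomous system
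\be \label{V}
\bm v_s=\bm V(\bm v),
\ee
whose components lie in the ring $\mathcal O=\mathbb C[\bm v,1/\Sigma]$. In particular $\bm v(s)$ is analytic.

Let $I\subset\mathcal O$ be the ideal of the functions that vanish on the curve $\bm v(s)$. It is prime, because the curve is analytic. Regarding $\bm V$ as a derivation, we have $\bm V(I)\subset I$ and $\bm V\mathcal L_i-\mathcal L_{i+1}\in I$ for all $i$. The zero set $\mathcal M\subset\{\Sigma\neq0\}$ of $I$ is thus an irreducible variety. A holomorphic solution of (\ref{V}) that starts in $\mathcal M$ stays in it, since every element of $I$ has zero Taylor series along the solution. Such a solution therefore satisfies all of (\ref{tower}), and also (\ref{pursuit}).

The functions $\mu-H^2=K/Y^2$ and $\bm VH=\Sigma Y_s/Y$ do not vanish at $\bm v(s_0)$. Hence they are non-zero on a dense Zariski-open subset $\mathcal M_0$ of $\mathcal M$. The function $\mu$ is not constant on $\mathcal M_0$, because $\mu_s\neq0$ at $s_0$. The image of a regular map contains an open subset of its Zariski closure \cite{Shaf}, so $\mu(\mathcal M_0)$ omits at most finitely many complex numbers. We can thus choose $\bm v_*\in\mathcal M_0$ with $|\mu_*|$ as large as we wish.

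Let $\tilde{\bm v}(s)$ be the solution of (\ref{V}) with $\tilde{\bm v}(0)=\bm v_*$. From it we define Cauchy data at $t_0$ and a curvature function by
\be
\frac{Y_s}{Y}=\frac{\bm VH}{\Sigma},\quad \dot Y=HY,\quad K=(\mu-H^2)Y^2,
\ee
with $Y(t_0,0)=1$, and we solve (\ref{field}) for each small $s$. The solution is holomorphic and has $Y_s\neq0$. By (\ref{constr}) and (\ref{pursuit}), its variables $(H,\mu,\theta,\rho)$ at $t_0$ are $\tilde{\bm v}(s)$. By (\ref{tower}), every $\tau$-derivative of $\D(\theta/\dot\tau)$ vanishes at $t_0$. This proves:

\begin{lemma}\label{lem-complex}
For the same $p(t)$ and $\Lambda$ there are holomorphic solutions of (\ref{field}) and (\ref{key}) near $(t_0,0)$, with $Y(t_0,0)=1$, $KY_s\neq0$, and $|\mu(t_0,0)|$ arbitrarily large.
\end{lemma}

\subsubsection{Reaching a singularity}

We use the Levi-Civita regularization $Y=\psi^2$, $\dif t=\psi^2\dif\eta$. Equation (\ref{field}) becomes the regular system
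\be \label{LC}
4\psi_{\eta\eta}+K\psi+\bar p(t)\psi^5=0,\qquad t_\eta=\psi^2,
\ee
and the mass function satisfies
\be \label{mass}
m=4\psi_\eta^2+K\psi^2,\qquad m_\eta=-2\bar p\,\psi^5\psi_\eta .
\ee
On the shell $s=0$ we start with $\psi=1$, $t=t_0$ and $m=\mu_*$. Put $\hat K\equiv K/\mu_*$. There are two cases.

(i) Suppose $|\hat K|\leq2$. Let $\varepsilon=\mu_*^{-1/2}$ and $\eta=\varepsilon\hat\eta$. Then
\be
4\psi_{\hat\eta\hat\eta}+\hat K\psi+\varepsilon^2\bar p\,\psi^5=0,\qquad t_{\hat\eta}=\varepsilon\psi^2,
\ee
with $\psi=1$ and $4\psi_{\hat\eta}^2=1-\hat K$ initially. For $\varepsilon=0$ the solution obeys $4\psi_{\hat\eta}^2+\hat K\psi^2=1$. It is a non-constant linear function or a sine, and it has a simple complex zero. By holomorphic dependence on parameters, this zero persists for nearby data and small $\varepsilon$, with $t$ remaining in $\Delta$. The set of data $(\hat K,\psi_{\hat\eta})$ is compact, so a single bound on $|\varepsilon|$ suffices.

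(ii) Suppose $|\hat K|>2$. We take $\psi$ as the independent variable:
\be
\frac{\dif m}{\dif\psi}=-2\bar p\,\psi^5,\qquad \frac{\dif t}{\dif\psi}=\frac{2\psi^2}{\sqrt{m-K\psi^2}} .
\ee
Move $\psi$ from $1$ along the unit circle to the nearest point where $\hat K\psi^2=-|\hat K|$, and then radially to $0$. This path has length less than $3$, and $|1-\hat K\psi^2|\geq1$ on it. As long as $t\in\Delta$ we have $|m-\mu_*|\leq6\sup_\Delta|\bar p|$. For large $|\mu_*|$ it follows that $|m-K\psi^2|\geq|\mu_*|/2$, and hence $|t-t_0|\leq6(2/|\mu_*|)^{1/2}$. So $t$ stays well inside $\Delta$, and the solution reaches $\psi=0$ with $4\psi_\eta^2=m\neq0$.

In both cases we obtain:

\begin{lemma}\label{lem-sing}
If $|\mu_*|$ is large enough, the solution of (\ref{LC}) can be continued along a path in the $\eta$-plane, with $t\in\Delta$, up to a simple zero of $\psi$.
\end{lemma}

\subsubsection{Expansion at the singularity}

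Take a solution from Lemma \ref{lem-complex} to which Lemma \ref{lem-sing} applies. The functions $\psi(\eta,s)$ and $t(\eta,s)$ are holomorphic along the path for small $s$. The left-hand side of (\ref{key}) is a meromorphic function of $(\eta,s)$ there, so (\ref{key}) persists under the continuation.

The simple zero of $\psi$ depends holomorphically on $s$. We denote the values at this zero by a subscript $B$, and we note that $m_B\neq0$. The difference $T\equiv t-t_B(s)$ vanishes to third order in $\eta$, so $(T^{1/3},s)$ are holomorphic coordinates near the zero. All the expansions below are therefore convergent, with coefficients holomorphic in $s$.

Put $\psi^3=\frac32m_B^{1/2}w$. By (\ref{mass}), $m=m_B-\frac13\bar p_B\psi^6+O(\psi^9)$, and hence
\be
\dot w^2=1-\kappa_Bw^{2/3}-\tfrac34\bar p_Bw^2+O(w^3),
\ee
where $\kappa_B\equiv(9m_B/4)^{1/3}K/m_B\neq0$. Integration gives
\begin{multline}
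T=w\big[1+\tfrac{3}{10}\kappa_Bw^{2/3}+\tfrac{9}{56}\kappa_B^2w^{4/3}\\
+(\tfrac5{48}\kappa_B^3+\tfrac18\bar p_B)w^2+O(w^{8/3})\big].
\end{multline}
Inverting this series, we get
\begin{multline}
U=\tfrac94m_BT^2\big[1-\tfrac35\kappa_BT^{2/3}+c_2\kappa_B^2T^{4/3}\\
+(c_3\kappa_B^3-\tfrac14\bar p_B)T^2+O(T^{8/3})\big].
\end{multline}
The values of the numerical constants $c_2$ and $c_3$ will not matter.

Now let $\xi\equiv\tau-\tau_B(s)$. Then $T=t_\tau\xi(1+\beta\xi+\gamma\xi^2+\dots)$, where $t_\tau$, $\beta\equiv t_{\tau\tau}/(2t_\tau)$ and $\gamma\equiv t_{\tau\tau\tau}/(6t_\tau)$ are evaluated at $\tau_B(s)$. We obtain
\begin{multline} \label{Uxi}
U=M(s)\big[\xi^2+u_1\xi^{8/3}+2\beta\xi^3+\hat c_2u_1^2\xi^{10/3}\\
+\tfrac83\beta u_1\xi^{11/3}+u_2\xi^4+O(\xi^{13/3})\big],
\end{multline}
with $M\neq0$, numerical constants $\hat c_2$ and $\hat c_3$, and
\begin{subequations}
\begin{align}
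u_1&=-\tfrac35\kappa_B\,t_\tau^{2/3}\neq0,\\
u_2&=\beta^2+2\gamma+\hat c_3u_1^3-\tfrac14\bar p_B\,t_\tau^2 . \label{u2}
\end{align}
\end{subequations}

We first locate the singularity. The derivative $U_s$, taken at fixed $\tau$, is not identically zero. By (\ref{Uxi}) it begins with a power $\xi^{e}$, $e\geq1$. Wherever the coefficient of this power is non-zero,
\be
\D\,\partial_\tau\ln U_s=-e\,\Big(1+\frac{\dif\tau_B}{\dif s}\Big)\xi^{-2}+O(\xi^{-5/3}).
\ee
Thus (\ref{key}) forces $\dif\tau_B/\dif s=-1$. In the variables $(\xi,s)$ we then have $\D=-\partial_s$, and (\ref{key}) says that $U_s$ is the product of a function of $s$ and a function of $\xi$. With $\lambda\equiv M_s/M$, Eq.~(\ref{Uxi}) gives
\begin{multline} \label{Us}
\frac{U_s}{M}=2\xi+\tfrac83u_1\xi^{5/3}+(\lambda+6\beta)\xi^2+\tfrac{10}3\hat c_2u_1^2\xi^{7/3}\\
+\big[u_{1,s}+(\lambda+\tfrac{88}9\beta)u_1\big]\xi^{8/3}\\
+(2\beta_s+2\lambda\beta+4u_2)\xi^3+O(\xi^{10/3}).
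\end{multline}
The leading coefficient is constant, so all the coefficients must be constant.

From the term in $\xi^{5/3}$, $u_1$ is a constant, and we know that it is not zero. The terms in $\xi^2$ and $\xi^{8/3}$ then show that $\lambda+6\beta$ and $\lambda+\frac{88}9\beta$ are constant. Hence so are $\lambda$ and $\beta$. As $\tau_B(s)$ covers an open set, $t_\tau$ is proportional to $e^{2\beta\tau}$ on all of $\tau(\Delta)$, and $\gamma$ is constant too. Finally, the term in $\xi^3$ shows that $u_2$ is constant, and (\ref{u2}) gives
\be
(e^\tau-\Lambda)\,e^{4\beta\tau}={\rm const}.
\ee
Exponentials with different exponents are linearly independent, so $\Lambda=0$ and $\beta=-1/4$. Then $p\,t_\tau^2=1/A$ is constant. This is a statement about $p(t)$ and $\Lambda$ alone, and these are shared by the complex model and the original one. Therefore:

\begin{proposition}\label{prop-curved}
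If $K\Sigma\mu'\neq0$ at a point, then $\Lambda=0$ and $A$ is constant near that point.
\end{proposition}

\subsection{General solution of the ideal sonic condition}

We work in a small coordinate rectangle around an arbitrary point of the model. By Lemma \ref{lem-dense}, one of Propositions \ref{prop-flat} and \ref{prop-curved} applies near each point of an open dense subset.

Suppose first that $\Lambda=0$. Then $A_\tau=0$ on a dense set, hence everywhere. After a translation and possibly a reflection of $t$, we have $p=p_0/t^2$ with $t>0$. Put $r=e^{s/2}$, so that $\D=-\frac12(t\partial_t+r\partial_r)$.

By (\ref{normal}), $\D$ annihilates $t\theta$ and $t^2\rho$. By (\ref{Ray}) it annihilates $t^2\Sigma^2$. Using Lemma \ref{lem-dense} and continuity, we see that it annihilates $t\Sigma$, then $tH=t\partial_t\ln Y$, and then $rH'/\Sigma=r\partial_r\ln Y$. Since $\D$ commutes with $t\partial_t$ and $r\partial_r$, the function $\D\ln Y$ is constant. Thus $Y$ is homogeneous in $(t,r)$ of some degree $\ell$, and by (\ref{field}) $K$ is homogeneous of degree $2\ell-2$.

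Suppose now that $\Lambda\neq0$. Proposition \ref{prop-curved} shows that $K\equiv0$, and (\ref{exc}) holds. Its first equation requires $\Lambda>0$. After a translation of $t$ it gives $p=3\Lambda/\cosh^2\omega t$, with $\omega\equiv\sqrt{3\Lambda}$. The general solution of (\ref{Z}) is then
\be
Z=\frac{a(r)+b(r)\sinh\omega t}{\sqrt{\cosh\omega t}},
\ee
and consequently
\be
U'=\frac{2[aa'+(ab)'\sinh\omega t+bb'\sinh^2\omega t]}{\cosh\omega t}.
\ee
The last equation in (\ref{exc}) reads $\partial_\tau^2U'=U'/4$. So $U'$ is a combination of $e^{\pm\tau/2}$, that is, of $\cosh\omega t$ and $1/\cosh\omega t$. This forces $(ab)'=0$. The constant $ab$ is not zero, since otherwise $Y$ would factorize and $\rho'$ would vanish. As $Y'\neq0$, we can take $a/b$ as the radial coordinate. We arrive at the main result.

\begin{theorem}\label{th-ideal}
Up to a translation and a reflection of $t$ and a change of $r$, every non-barotropic ideal model is locally one of the following.

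{\rm (I)} $\Lambda=0$, and for some constants $p_0>0$, $\ell$ and $K_0$,
\be \label{I}
p=\frac{p_0}{t^2},\qquad Y=r^\ell y(t/r),\qquad K=K_0r^{2\ell-2},
\ee
where $y(z)$ is a solution of
\be \label{ODE}
2yy_{zz}+y_z^2+K_0+p_0\,y^2/z^2=0 .
\ee

{\rm (II)} $\Lambda>0$, $k=1$, $K=0$, and for some constant $Y_0>0$,
\be \label{II}
p=\frac{3\Lambda}{\cosh^2\omega t},\qquad Y^3=Y_0^3\,\frac{(r+\sinh\omega t)^2}{|r|\cosh\omega t},
\ee
where $\omega=\sqrt{3\Lambda}$.

Conversely, these metrics are non-barotropic ideal models wherever they are regular, $\rho>0$ and $\dot p\,\dot\rho\,\dot\pi\neq0$.
\end{theorem}

For the converse, note that in case (I) Eq.~(\ref{rho}) makes $t^2\rho$ a function of $t/r$, which is the form (\ref{normal}). In case (II) the same form follows from Eq.~(\ref{rhoII}) below.

Similarity reductions such as (\ref{I}) are classical. The metric is homothetic when $\ell=1$, and it is kinematically self-similar when $k=0$ or $K_0=0$. Solutions of these kinds have been studied in \cite{CT,CH,BC}. In the remaining cases the factor $k-K$ in (\ref{metric}) is not homogeneous in $r$, although $Y$ and $\rho$ still scale. The content of Theorem \ref{th-ideal} is that the ideal gas equation of state forces this scaling, with (II) as the only exception.

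\section{The ideal similarity models}
\label{sec-sim}

\subsection{On the spatially flat models}

For $K_0=0$, Eq.~(\ref{ODE}) is an Euler equation for $y^{3/2}$. With $j\equiv(3\ell-1)/2$ and $\sigma^2\equiv1-3p_0$, we obtain
\be \label{flatI}
Z=r^j\sqrt t\;\Phi(\ln z),\qquad 4\Phi_{uu}=\sigma^2\Phi ,
\ee
where $z=t/r$ and $u=\ln z$. The model is non-barotropic when $\Phi_u/\Phi$ is not constant. Formula (\ref{flatI}) is the general non-barotropic solution of the ideal model equation of \cite{MF}. Up to a constant factor in $Y$, there are three cases.

(i) If $p_0<1/3$, we recover the ideal Szafron models of \cite{MF}. Their parameter is $c=(2j-\sigma)/(2j+\sigma)$.

(ii) If $p_0=1/3$, we recover the logarithmic models of \cite{MF}, with $\tilde c=-1/j$, together with the limiting member $j=0$.

(iii) If $p_0>1/3$, we obtain a family that does not appear in \cite{MF}. With $\varpi\equiv\sqrt{3p_0-1}$ and $\phi\equiv\frac12\varpi\ln z$,
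\begin{subequations}
\begin{align}
Z&=Z_0\,r^j\sqrt t\,\cos\phi,\\
\rho&=\frac{[1-\varpi\tan\phi][1-\varpi\tan(\phi-\phi_0)]}{3t^2},
\end{align}
\end{subequations}
where $\cot\phi_0=2j/\varpi$.

\subsection{Curved models with a regular center}

Take $k=1$, $\frac13<q<\frac23$, $p_0=q(2-3q)$ and $K_0>0$. We look for a solution of the form
\be \label{center}
Y=R\,t^qF(X),\quad K=K_0R^4,\quad X\equiv K_0R^2t^{2-2q},
\ee
with $F(0)=1$. This is (\ref{I}) with $r=R^{-1/(1-q)}$ and $\ell=2q-1$. In terms of $\hat H\equiv tH$, the field equation becomes
\begin{subequations}
\begin{align}
2(1-q)XF_X&=(\hat H-q)F,\\
2(1-q)X\hat H_X&=\hat H-\tfrac32\hat H^2-\tfrac12(p_0+X/F^2).
\end{align}
\end{subequations}
The right-hand sides vanish at $(X,F,\hat H)=(0,1,q)$. Their Jacobian with respect to $(F,\hat H)$, divided by $2(1-q)$, has the eigenvalues $0$ and $(1-3q)/(2-2q)<0$. Neither is a positive integer, so by the Briot-Bouquet theorem \cite{Hille} there is a unique analytic solution through this point.

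To first order, $\hat H=q-X/(2+2q)$ and $t^2\mu=q^2+X/(1+q)$. Then (\ref{constr}) gives
\be \label{rhocenter}
t^2\rho=3q^2+\frac{5X}{1+q}+O(X^2).
\ee
Since $Y/R$ is analytic in $R^2$ and $K=O(R^4)$, the center $R=0$ is regular.

By (\ref{rhocenter}), $\pi$ is an analytic coordinate near $X=0$, where it takes the value $\pi_0=(2-3q)/(3q)\in\,]0,1[$. Moreover $1/\chi=W+W_x=W-(1-q)XW_X$. Hence $\chi(\pi)$ is analytic at $\pi_0$, and
\be \label{jet}
\chi(\pi_0)=\pi_0,\qquad \chi_\pi(\pi_0)=q .
\ee
At $\pi_0$ we have $\zeta=2\pi_0(1-\pi_0)>0$ and $\chi>\pi/(2\pi+1)$. So ${\rm E^G}$, ${\rm H_1^G}$ and ${\rm H_2}$ hold for small $X$.

As $X\to0^+$ we have $x\to+\infty$ and $L+1\to1-\frac32q>0$. By (\ref{scheme}), both $\Theta$ and $\rho/n=\tilde k\Theta W$ tend to infinity, and P holds too. The center thus corresponds to the limit of infinite temperature, although the metric, $\rho$ and $p$ are regular there.

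The Synge gas \cite{Synge} has $\chi(1/3)=1/3$ and $\chi_\pi(1/3)=1/2$ in this same limit \cite{MFS}. These are the values (\ref{jet}) for $q=1/2$. Summarizing:

\begin{proposition}\label{prop-center}
For each $q\in\,]\frac13,\frac23[$ there is an $X_0>0$ such that (\ref{center}) is a curved non-barotropic ideal model that fulfills ${\rm E^G}$, {\rm P}, ${\rm H_1^G}$ and ${\rm H_2}$ in the domain $0<X<X_0$, $K_0R^4<1$. It has a regular center and a simultaneous big bang at $t=0$. For $q=1/2$ its indicatrix agrees with that of the Synge gas to first order at $\pi=1/3$.
\end{proposition}

In these models the density contrast grows from zero as $t^{2-2q}$, and the energy conditions hold from the big bang on. By comparison, the ideal Szafron models with $c\neq0$ start with $p>\rho$, and in \cite{MF} they are matched to the Synge gas only at zero order.

\subsection{On the Synge gas}

The agreement in Proposition \ref{prop-center} cannot be made exact. Let $\chi_0$ be real analytic on an interval $]0,\pi_1[$, with $\chi_0(\pi)>\pi$. Suppose that a non-barotropic ideal model has indicatrix $\chi_0$. It must be of type (I), because type (II) has $\chi<\pi$ by Eq.~(\ref{chiII}) below.

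The equation $W_x=1/\chi_0-W$ gives $-W<W_x<0$. So $W(x)$ extends analytically to all smaller values of $x$, that is, to all $z\geq z_0$, and $W\to\infty$ as $z\to\infty$. By (\ref{Wx}), the function $\vartheta\equiv-2L$ stays in $]0,2[$.

Extend $y$ to the maximal interval $[z_0,z_1[$ on which it is a positive solution of (\ref{ODE}). The functions $t\theta$ and $t^2\rho$ computed from (\ref{I}) are meromorphic there. By analytic continuation they equal $\vartheta$ and $p_0W$. Equation (\ref{Ray}) then reads
\be \label{RayS}
z\vartheta_z=\vartheta-\tfrac13\vartheta^2-\tfrac23\Big(\vartheta-\frac{3zy_z}{y}\Big)^2-\tfrac12p_0(W+3).
\ee
If $z_1$ were finite, (\ref{RayS}) would bound $y_z/y$ on $[z_0,z_1[$, and $y$ could be extended further. Hence $z_1=\infty$. But then (\ref{RayS}) gives $z\vartheta_z\to-\infty$, which contradicts $0<\vartheta<2$.

The Synge indicatrix is analytic and positive on $]0,1/3[$ \cite{Synge,MFS}. To see that it exceeds $\pi$, put $\delta=1/(\tilde k\Theta)$. In terms of the modified Bessel functions $\mathcal K_i(\delta)$, we have $h=\mathcal K_3/\mathcal K_2$ and $W=3+\delta\mathcal K_1/\mathcal K_2$. The ratios $\mathcal K_{i+1}/\mathcal K_i$ have negative derivative, and $\dif x=\delta\,\dif h$. Thus $W_x<0$, which means $\chi>\pi$. The Taub-Mathews indicatrix $\pi(5-3\pi)/(3+3\pi)$ also exceeds $\pi$ on $]0,1/3[$. Consequently:

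\begin{proposition}\label{prop-Synge}
No non-barotropic ideal model has an indicatrix that extends to an analytic function $\chi>\pi$ on an interval $]0,\pi_1[$. In particular, a geodesic R-model with $\theta\neq0$ whose source is a Synge gas or a Taub-Mathews gas is an FLRW universe, whatever the value of $\Lambda$.
\end{proposition}

The corresponding statement for the classical ideal gas follows from the kinematic results of \cite{FS-KCIG}.

\section{The ideal model with cosmological constant}
\label{sec-Lambda}

\subsection{Hydrodynamic quantities: energy density and speed of sound}

For the metric (\ref{II}) we find $\rho=4\Lambda/(\sinh^2\omega t-r^2)-p/3$. Equivalently,
\be \label{rhoII}
\frac\rho p=\frac{3+X}{3(1-X)},\qquad X\equiv\frac{1+r^2}{\cosh^2\omega t}.
\ee
Since $X$ is proportional to $(1+r^2)p$, this has the form (\ref{normal}) with $s=\ln(1+r^2)$. The energy density is positive in the domain $0<X<1$, which is bounded by the singularities $\sinh\omega t=\pm r$. As $t\to\infty$ the fluid dilutes, and both $H$ and $\theta/3$ tend to the de Sitter value $\sqrt{\Lambda/3}$.

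From (\ref{Wx}) and (\ref{exc}) we have $1/\chi=-L(W+1)=(3W-1)(W+1)/4$, that is,
\be \label{chiII}
\chi(\pi)=\frac{4\pi^2}{(3-\pi)(1+\pi)} .
\ee

\subsection{Fluid properties: compressibility conditions and ideal gas scheme}

In the domain $0<X<1$ the variable $\pi$ covers $]0,1[$. There $0<\chi<\pi$, and
\be
\zeta=\frac{48\pi^3(1-\pi)^2}{(3-\pi)^3(1+\pi)^2}>0 .
\ee
Thus ${\rm E^G}$ and ${\rm H_1^G}$ hold wherever the energy density is positive.

The ideal gas scheme (\ref{scheme}) has
\be
\Theta=\Theta_0\sqrt X(1-X),\qquad \frac\rho n=\tfrac13\tilde k\Theta_0\sqrt X(3+X).
\ee
Condition ${\rm H_2}$ is equivalent to $9\pi^2+2\pi-3>0$, which holds for $\pi\geq1/2$, that is, for $X\leq3/7$. So all the conditions for physical reality are met when $(\tilde k\Theta_0)^{-2}\leq X\leq3/7$. The constant $\Theta_0>0$ is free.

\section{Models with homogeneous temperature}
\label{sec-T}

A geodesic flow without heat flux is compatible with a non-zero thermal conductivity only if $\Theta=\Theta(t)$ \cite{CFS-RSS,MF}. We now find all the non-barotropic models that admit such a scheme. The condition ${\rm S^G}$ is not assumed.

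\subsection{The spatial curvature must vanish}

From (\ref{energy}) and (\ref{Gibbs}) we get $\dot h=\dot p/n$, $S=S(r)$ and $nU'=N(r)$. If $\Theta=\Theta(t)$, the radial part of (\ref{Gibbs}) integrates to $h=\Theta S+h_0(t)$. Hence
\be \label{rank2}
U'=N(r)\,[\dot h_0+\dot\Theta\,S(r)]/\dot p .
\ee
So $U(t,\cdot)$ lies in a fixed space $\mathcal E$ of functions of $r$, of dimension at most three. The same is then true of all its time derivatives.

Put $\kappa\equiv K/Y^2$. Then $\dot\kappa=-2H\kappa$ and $2\dot H=-(3H^2+\kappa+\bar p)$, and we compute
\begin{align*}
\partial_tU&=3HU,\\
\partial_t(HU)&=\tfrac12(3H^2-\kappa-\bar p)U,\\
\partial_t[(3H^2-\kappa)U]&=-(4H\kappa+3\bar pH)U,\\
\partial_t(H\kappa U)&=-\tfrac12\kappa(H^2+\kappa+\bar p)U .
\end{align*}
It follows that, at each time, the five functions
\be \label{five}
1,\quad H,\quad 3H^2-\kappa,\quad H\kappa,\quad \kappa(H^2+\kappa+\bar p)
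\ee
belong to $\mathcal E/U$, and so they span at most three dimensions. Where $\Sigma\neq0$ we can use $H$ as the radial variable.

Suppose that the first three functions are dependent. Then $\kappa$ is a quadratic polynomial in $H$ with leading coefficient $3$. The last two functions have degrees three and four, and the span has dimension four, which is impossible.

So the first three functions form a basis, and
\begin{subequations}
\begin{align}
H\kappa&=e_0+e_1H+e_2(3H^2-\kappa),\\
\kappa(H^2+\kappa+\bar p)&=e_3+e_4H+e_5(3H^2-\kappa), \label{second}
\end{align}
\end{subequations}
with coefficients $e_i$ that do not depend on $r$. By the first equation, $\kappa$ is a rational function of $H$ that grows at most linearly. It has no finite pole, since the left-hand side of (\ref{second}) would then have a pole of higher order than the right-hand side. It is not of degree one, since the left-hand side would then be cubic.

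Thus $\kappa'=0$ on the open set $\Sigma\neq0$, and there $0=\dot\kappa'=-2H'\kappa$. By Lemma \ref{lem-dense}, $K\equiv0$.

\subsection{General solution}

For the flat solutions (\ref{Z}) we have
\be
U'=2\,[aa'f^2+(ab)'fg+bb'g^2],
\ee
and the functions $f^2$, $fg$ and $g^2$ are linearly independent. So (\ref{rank2}) requires $aa'$, $(ab)'$ and $bb'$ to be linearly dependent. In other words, some non-zero quadratic form in $(a,b)$ is constant.

This constant is not zero, because otherwise $a$ and $b$ would be proportional and the model would be barotropic. A change of the basis $\{f,g\}$ then reduces the relation to $a=1$, $ab=1$ or $a^2+b^2=1$.

Conversely, in each of these cases we can write locally $U'=N(r)[v_1(t)+S(r)v_2(t)]$, where $v_2$ does not vanish on any interval. We choose the sign of $N$ so that the bracket is positive, and define $1/n\equiv v_1+Sv_2$. By (\ref{flat-Ray}),
\be
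h=\tfrac23\,\partial_t^2(1/n)+2\bar p/n ,
\ee
which is an affine function of $S$. Thus (\ref{Gibbs}) holds with
\be \label{Thom}
\Theta(t)=\tfrac23\ddot v_2+2\bar p\,v_2 .
\ee
Since $\dot\Theta=\dot p\,v_2$, this temperature is non-zero on an open dense set. Its sign can be reversed by $(S,v_2)\to(-S,-v_2)$. We have proved:

\begin{theorem}\label{th-T}
A non-barotropic geodesic R-model with $\dot p\neq0$ and $\rho+p\neq0$ admits locally a scheme with homogeneous temperature if and only if $K=0$ and, for a suitable radial coordinate, $Y^{3/2}$ is one of
\be \label{three}
f+r\,g,\qquad r f+g/r,\qquad f\cos r+g\sin r .
\ee
Here $f(t)$ and $g(t)$ are independent solutions of (\ref{Z}), and $p(t)$ and $\Lambda$ are arbitrary. The temperature (\ref{Thom}) can be taken positive near each point of an open dense set.
\end{theorem}

The sufficient condition of \cite{MF}, a M\"obius relation between $a/b$ and $a'/b'$, is a differential form of our quadratic relation. Theorem \ref{th-T} shows that a relation of this kind is also necessary, whatever the curvature.

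\subsection{On the ideal models with homogeneous temperature}

An ideal model may admit other schemes besides (\ref{scheme}), so we can combine the two theorems. Model (II) has $ab={\rm const}$, and therefore it admits a homogeneous temperature.

For the flat models (\ref{flatI}) we have $U'=2t\,r^{2j-1}\Phi\,(j\Phi-\Phi_u)$. When $\sigma\neq0$, the product $\Phi(j\Phi-\Phi_u)$ is a combination of $e^{\sigma u}$, $1$ and $e^{-\sigma u}$. Its coefficients are non-zero multiples of $2j-\sigma$, $j$ and $2j+\sigma$. When $\sigma=0$, it is proportional to $ju^2-u$ after a shift of $u$. Condition (\ref{rank2}) asks that the translates of this product span at most two dimensions. Hence:

\begin{proposition}
The non-barotropic ideal models that admit a scheme with homogeneous temperature are the models {\rm (II)} and the flat models (\ref{flatI}) with $j(4j^2-\sigma^2)=0$.
\end{proposition}

These include the ideal Szafron models with $c=0$ and $c=-1$, which are therefore exceptions to the statement in \cite{MF,thesis} that no ideal Szafron model admits a homogeneous temperature. For example, take $c=-1$ and $Z=r\,t^{(1+\sigma)/2}+t^{(1-\sigma)/2}/r$. Then (\ref{Gibbs}) holds with
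\be
\frac1n=t^{1+\sigma}+S\,t^{1-\sigma},\quad S=-\frac1{r^4},\quad \Theta=\frac{2(1-\sigma)}{3\,t^{1+\sigma}} .
\ee

\section{Open topics}
\label{sec-open}

Theorem \ref{th-ideal} reduces the curved ideal models to the single equation (\ref{ODE}), which is a plane autonomous system for $tH$ and $t^2\mu$. We have tested the conditions for physical reality only on the solutions (\ref{center}), and only for small $X$. The maximal domains of validity, and the other orbits of the system, remain to be studied. The same holds for the matching of these models to an exterior solution.

Our results are restricted to geodesic flows. Proposition \ref{prop-Synge} shows that an expanding inhomogeneous R-model filled with a Synge gas must have a pressure gradient, so exact solutions of that kind have to be sought among the accelerated flows.

\end{document}
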